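\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Cyclotomic determinants and Ruzsa's problem on a geometric progression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1971 Hall and Ruzsa showed that a slowly growing integer sequence with
$a_{n+k}\equiv a_n \pmod k$ is a polynomial, and Ruzsa conjectured the exact
growth rate at which this stops being true. On the powers of an integer $q\geq 2$
the corresponding congruences are $u_{n+k}\equiv u_n \pmod{q^k-1}$. Pila studied
such conditions for the values of entire functions. We determine the critical
growth on the cyclic group $q^{\Z}$ with no analytic hypothesis. An integer
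sequence $(u_n)_{n\in\Z}$ with these congruences is constant if
$u_n=\OO(q^{cn^2})$ for some $c<1$, and $q^{n^2}$ shows that the bound is sharp.
If the growth is restricted only for $n\to+\infty$, the sharp bound is
$c<3/\pi^2$. For sequences defined only for $n\geq 0$ we place the critical
constant between $1/4$ and $3/\pi^2=0.30396\ldots$
\end{abstract}

\section{Introduction}

Problems about integer-valued functions often have a multiplicative version, in
which the points $0,1,2,\ldots$ are replaced by the powers of an integer
$q\geq2$. The standard example is P\'olya's theorem that $2^z$ is the smallest
transcendental entire function with integer values on $\N=\{0,1,2,\ldots\}$,
whose multiplicative version is due to Gel'fond \cite{Ge}. We are concerned with
the multiplicative version of a purely arithmetic relative of P\'olya's theorem.

An integer sequence $(a_n)$ with $a_{n+k}\equiv a_n \pmod k$ for all $n$ and $k$
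is called a pseudo-polynomial. In 1971 Hall \cite{Ha} and Ruzsa \cite{Ru} proved
that it is a polynomial if $\limsup|a_n|^{1/n}<e-1$, and Ruzsa conjectured that
$e-1$ can be replaced by $e$. The number $e$ is the growth rate of
$\mathrm{lcm}(1,\ldots,n)$, and a construction in \cite{Ha} shows that no larger
number will do. Perelli and Zannier \cite{PZ} proved that growth below $e$ forces
a linear recurrence with polynomial coefficients, and Zannier \cite{Za} obtained
the polynomial conclusion below $e^{0.75}$. More recent work on the conjecture is
in \cite{DR} and \cite{De}, and Bell and Nguyen \cite{BN} treated its analog
over $\mathbb{F}_q[t]$.

If $f$ is defined on the powers of $q$ and $x-y$ always divides $f(x)-f(y)$, then
$u_n=f(q^n)$ satisfies
\begin{equation} \label{eq:cong}
   u_{n+k}\equiv u_n \pmod{q^k-1}, \qquad k=1,2,\ldots
\end{equation}
Pila \cite{Pi} proved theorems of P\'olya's type for such functions on
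$\{1,q,q^2,\ldots\}$, assuming that $f$ is entire and of restricted growth in the
whole complex plane. Ruzsa's problem in this setting asks what follows from a
bound on the numbers $u_n$ alone. The part of $\mathrm{lcm}(1,\ldots,k)$ is now
played by a product of cyclotomic polynomials, whose size is known
\cite[Lemma 2]{VA}:

\begin{lemma} \label{lem:D}
Let $D_k=\Phi_1(q)\Phi_2(q)\cdots\Phi_k(q)$. Then
$\lim_{k\to\infty}D_k^{1/k^2}=q^{3/\pi^2}$.
\end{lemma}

The argument of Hall and Ruzsa compares the $k$th difference of the sequence with
its known divisor. This does not carry over. The $k$th $q$-difference has
coefficients of size $q^{k^2/2}$, and $1/2>3/\pi^2$. We know of no earlier result
that gives the polynomial conclusion from (\ref{eq:cong}) and
$u_n=\OO(q^{cn^2})$ with a fixed $c>0$.

We solve the problem for the cyclic group $q^{\Z}$, that is, for sequences
indexed by $n\in\Z$. When the growth is restricted only as $n\to+\infty$, the
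critical constant is $3/\pi^2$, as Ruzsa's conjecture would suggest
(Theorem \ref{thm2}). When it is restricted in both directions, the same
reasoning suggests $12/\pi^2=1.21585\ldots$, but this is wrong. The critical
constant is $1$, attained by $q^{n^2}$ (Theorem \ref{thm1}). For sequences indexed
by $\N$ our answer is incomplete: we obtain a recurrence in the full range
$c<3/\pi^2$, but the polynomial conclusion only for $c<1/4$ (Theorem \ref{thm3}).
We prove nothing new about Ruzsa's original conjecture.

The plan of first finding a recurrence and then exploiting it is that of
\cite{PZ} and \cite{Za}. Divisibility of Hankel determinants was applied to
pseudo-polynomials by Delaygue \cite{De}, and cyclotomic factors of Hankel
determinants were applied to $q$-series by Krattenthaler, Rochev,
V\"a\"an\"anen and Zudilin \cite{KRVZ}. The sharp constants below come from using
the degree of the recurrence in $q^n$ twice. It counts the independent columns
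available for a determinant, and it also limits the possible growth rates at both
ends of the sequence.

\section{$q$-Pseudo-polynomials}

Fix an integer $q\geq2$ and let $I$ be $\Z$ or $\N$. In order to include Laurent
polynomials in $q^n$ we allow mild denominators. Let $\PP(I)$ be the set of
sequences $u:I\to\Z[1/q]$ that satisfy (\ref{eq:cong}) in $\Z[1/q]$ and for which
\begin{equation} \label{eq:den}
   q^{C(|n|+1)}u_n\in\Z, \qquad n\in I,
\end{equation}
with an integer $C$ depending on $u$. We call these sequences
$q$-pseudo-polynomials. For integer sequences (\ref{eq:den}) is automatic and
(\ref{eq:cong}) has its usual meaning. The set $\PP(I)$ is a ring. It contains
the sequence $X=(q^n)$ and its inverse, and it is stable under the shift
$(Su)_n=u_{n+1}$. We say that $u$ is a Laurent polynomial if $u_n=P(q^n)$ for
all $n\in I$, with $P\in\Q[x,x^{-1}]$. Growth is measured by
\[  \gamma_\pm(u)=\limsup_{n\to\pm\infty}\frac{\log_q\max(1,|u_n|)}{n^2},
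    \qquad \gamma(u)=\max(\gamma_+(u),\gamma_-(u)), \]
where only $\gamma_+$ is defined if $I=\N$.

We will often use the following \emph{uniqueness property}: if $u\in\PP(I)$
vanishes for all large positive $n$, then $u=0$. Indeed, every $u_n$ is then
divisible by $q^k-1$ for all large $k$. The same holds for rational multiples of
elements of $\PP(I)$.

Call an enumeration $n_0,n_1,n_2,\ldots$ of $I$ \emph{admissible} if every
$I_k=\{n_0,\ldots,n_k\}$ consists of consecutive integers. Hall's construction
\cite{Ha} can be carried out along any such enumeration. Suppose that integers
$u_m$ satisfying (\ref{eq:cong}) have been chosen on $I_{k-1}$. The conditions
\[   u_{n_k}\equiv u_m \pmod{q^{|n_k-m|}-1}, \qquad m\in I_{k-1}, \]
are pairwise compatible, because $\gcd(q^a-1,q^b-1)=q^{\gcd(a,b)}-1$. All the
moduli divide $D_k$. By the Chinese remainder theorem there are at least two
solutions in $[0,2D_k)$. Hence there are uncountably many integer sequences
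$u\in\PP(I)$ with
\begin{equation} \label{eq:hall}
    0\leq u_{n_k}<2D_k, \qquad k=1,2,\ldots
\end{equation}

For results in the opposite direction we need the integers
\[  E_k=\mathrm{lcm}(\Phi_1(q),\ldots,\Phi_k(q)), \qquad E_0=1. \]
It is classical \cite{BV} that for $\ell\geq3$ a prime dividing both
$\Phi_\ell(q)$ and $D_{\ell-1}$ divides $\ell$, and divides $\Phi_\ell(q)$ only
once. Thus $\gcd(\Phi_\ell(q),D_{\ell-1})$ divides $\ell$, which is also true for
$\ell=2$. It follows that $E_k\geq D_k/k!$, and Lemma \ref{lem:D} gives
\begin{equation} \label{eq:E}
    \log_q E_k\geq\kappa k^2-\OO(1) \qquad \textrm{for every fixed } \kappa<3/\pi^2.
\end{equation}
All our lower bounds come from the next lemma. Its rows are selected at the
jumps of a vanishing filtration, as in Bost's slope method \cite{Bo}, so that no
separate proof of non-vanishing is needed.

\begin{lemma} \label{lem:det}
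Fix an admissible enumeration of $I$. Let $v_1,\ldots,v_N\in\PP(I)$ be linearly
independent over $\Q$, and suppose that the first $M$ of them $(0\leq M\leq N)$
are $X^a,X^{a+1},\ldots,X^{a+M-1}$. Then there are indices
$0\leq k_0<k_1<\cdots<k_{N-1}$ for which
\[   \Delta=\det\bigl(v_i(n_{k_m})\bigr)_{0\leq m<N,\ 1\leq i\leq N}\neq0 \]
and the following holds. If $\kappa<3/\pi^2$ and $e$ is an integer with
$q^e\Delta\in\Z$, then
\begin{equation} \label{eq:lower}
  \log_q|\Delta|+e\ \geq\ \kappa\sum_{m=0}^{N-1}k_m^2
   +\left(\frac16-\frac1{\pi^2}\right)M^3-\OO(N^2).
\end{equation}
The implied constant depends only on $q$ and $\kappa$.
\end{lemma}
\textbf{Proof:}
Let $K$ be the set of $k$ for which the row $(v_i(n_k))_i$ is not in the rational
span of the preceding rows. By linear independence $K$ has $N$ elements
$k_0<\cdots<k_{N-1}$, and $\Delta\neq0$. The first $M$ rows and columns form a
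non-singular Vandermonde matrix, so $K$ contains $0,\ldots,M-1$.

Take $a=0$ if $M=0$, and consider the $q$-differences
\[   b_k(v)=\Bigl(\prod_{j=0}^{k-1}(S-q^{a+j})\,v\Bigr)(\min I_k). \]
This is a linear combination of the values of $v$ on $I_k$. Since $n_k$ is an
endpoint of $I_k$, the coefficient of $v(n_k)$ is a power of $q$ up to sign. All
earlier rows lie in the span of the earlier rows with index in $K$. Therefore
$\det(b_k(v_i))_{k\in K,\,i\leq N}$ equals $\Delta$ up to sign and a power of $q$.

For $1\leq\ell\leq k$ we have
\[   \prod_{j=0}^{\ell-1}(T-q^{a+j})\equiv T^\ell-1 \pmod{\Phi_\ell(q)}, \]
since this is an identity when $q$ is replaced by a primitive $\ell$th root of
unity. By (\ref{eq:cong}) every term of $(S^\ell-1)v$ is divisible by
$\Phi_\ell(q)$. Hence $b_k(v)\in E_k\Z[1/q]$ for all $v\in\PP(I)$. Moreover
$b_k(X^{a+i})=0$ for $0\leq i<k$, and $b_k(X^{a+k})$ is a power of $q$ times
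$\prod_{j=1}^k(q^j-1)$. The matrix $(b_k(v_i))$ is thus block triangular, with a
triangular first block of size $M$. So $\Delta$ is divisible in $\Z[1/q]$ by
\[   B=\prod_{k=0}^{M-1}\prod_{j=1}^k(q^j-1)\ \prod_{k\in K,\ k\geq M}E_k . \]
The integer $B$ is coprime to $q$, so that $q^e|\Delta|\geq B$. Now use
(\ref{eq:E}) for $k\geq M$, and
\[   \log_q\prod_{j=1}^k(q^j-1)\geq\frac{k^2}2-\OO(1)
     \geq\kappa k^2+\left(\frac12-\frac3{\pi^2}\right)k^2-\OO(1) \]
for $k<M$.
\ \framebox{}
\bigskip

We will always bound $|\Delta|$ and $e$ by expanding the determinant into $N!$
products. The factor $N!$ goes into the term $\OO(N^2)$. An error $\OO(k_m+N)$ in
the exponent for row $m$ can be absorbed by decreasing $\kappa$ slightly, and we
do so without further comment. Note also that $k_m\geq m$.

Next we turn to recurrences
\begin{equation} \label{eq:rec}
    \sum_{j=0}^r P_j(q^n)\,u_{n+j}=R(q^n), \qquad n\geq0,
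\end{equation}
where $P_0,\ldots,P_r,R\in\Q[x]$ and not all $P_j$ are zero. By the uniqueness
property, a solution in $\PP(I)$ is determined by finitely many of its terms. So
only countably many $q$-pseudo-polynomials satisfy such a recurrence. Their growth
is governed by a Newton polygon. This is known from the work of B\'ezivin
\cite{Be} and Ramis \cite{Ra}, and the case we need has a short proof.

\begin{lemma} \label{lem:slope}
If $u$ satisfies (\ref{eq:rec}) and all $P_j$ have degree at most $d$, then either
$\gamma_+(u)=0$ or
\[   \gamma_+(u)=\frac{a}{2b} \quad \textrm{with integers } 1\leq a\leq d,\ 1\leq b\leq r. \]
\end{lemma}
\textbf{Proof:}
Solving (\ref{eq:rec}) for its last term shows that $g=\gamma_+(u)$ is finite.
Suppose that $g$ is positive and not of the stated form. Then the numbers
$\deg P_j+2gj$, for $P_j\neq0$, are distinct. Let $j_0$ give the largest one.
Choose $0<g_1<g<g_2$ so that $j_0$ still gives the strict maximum when $g$ is
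replaced by $g_1$ or $g_2$, and put $\omega_n=q^{g_1n^2}+\epsilon q^{g_2n^2}$ with
$\epsilon>0$. There is an $n^*$, independent of $\epsilon$, such that for
$n\geq n^*$
\[  \sum_{j\neq j_0}|P_j(q^n)|\,\omega_{n+j}\leq\frac12|P_{j_0}(q^n)|\,\omega_{n+j_0},
    \qquad |R(q^n)|<|P_{j_0}(q^n)|\,\omega_{n+j_0}. \]
The number $A_\epsilon=\sup_{n\geq0}|u_n|/\omega_n$ is finite because $g<g_2$.
The recurrence gives $|u_n|/\omega_n\leq A_\epsilon/2+1$ for $n\geq n^*+j_0$. Hence
\[   A_\epsilon\leq\max\bigl(2,\ \max_{0\leq n<n^*+j_0}|u_n|\bigr). \]
Letting $\epsilon\to0$ we get $u_n=\OO(q^{g_1n^2})$, which contradicts $g_1<g$.
\ \framebox{}
\bigskip

Finally we need the solution of the support problem by Corrales-Rodrig\'a\~nez and
Schoof \cite[Theorem 1]{CS}. Let $x,y$ be non-zero elements of a number field.
Suppose that, for all but finitely many prime ideals $\mathfrak p$ and all
$k\geq1$, the congruence $x^k\equiv1\pmod{\mathfrak p}$ implies
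$y^k\equiv1\pmod{\mathfrak p}$. Then $y=x^i$ for some $i\in\Z$.

\begin{lemma} \label{lem:const}
If $u\in\PP(I)$ and $\chi(S)u=0$ for a non-zero $\chi\in\Q[T]$, then $u$ is a
Laurent polynomial.
\end{lemma}
\textbf{Proof:}
Assume $u\neq0$ and take $\chi$ monic of least degree $s$. The uniqueness
property gives $\chi(0)\neq0$. It also gives $H=\det(u_{i+j})_{0\leq i,j<s}\neq0$.
Otherwise there would be a non-zero $G$ of degree less than $s$ such that $G(S)u$
vanishes at $0,\ldots,s-1$, hence at all $n\geq0$, hence everywhere.

Let $p$ be a prime at which $q$ and $H$ are units and $\chi$ is integral, and
suppose that $q^k\equiv1\pmod p$. If $G$ is the remainder of $T^k-1$ on division
by $\chi$, then $G(S)u=(S^k-1)u\equiv0\pmod p$. Since $H$ is a unit,
$G\equiv0\pmod p$. So $\chi$ divides $T^k-1$ modulo $p$. The choice $k=p-1$ shows
that $\chi$ has simple roots, and the theorem just quoted shows that each root is
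a power of $q$. Thus $u$ agrees with a Laurent polynomial for $n\geq0$, and by
uniqueness on all of $I$.
\ \framebox{}

\section{Growth in both directions}

In this section $u\in\PP(\Z)$, and we write
\[   \Theta=\frac{12}{\pi^2}=1.21585\ldots \]
Define the \emph{width} $d(u)$ as the least $d\geq0$ for which there is a relation
\begin{equation} \label{eq:width}
     \sum_{a=0}^{d}X^a\chi_a(S)\,u=0, \qquad \chi_a\in\Q[T,T^{-1}] \textrm{ not all zero},
\end{equation}
and put $d(u)=\infty$ if there is no such relation. If $d(u)=0$, then $u$ is a
Laurent polynomial by Lemma \ref{lem:const}. If $d(u)$ is finite, then both
$(u_n)$ and $(u_{-n})$ satisfy recurrences (\ref{eq:rec}) with coefficients of
degree at most $d(u)$. Lemma \ref{lem:slope} then gives
\begin{equation} \label{eq:values}
   \gamma_+(u),\ \gamma_-(u)\ \in\ \{0\}\cup
   \left\{\frac a{2b}:\ a,b\in\Z,\ 1\leq a\leq d(u),\ b\geq1\right\}.
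\end{equation}

Let $d$ be an integer with $1\leq d\leq d(u)$. Then the sequences
\begin{equation} \label{eq:columns}
     X^i \quad (i\in\Z), \qquad X^aS^ju \quad (0\leq a<d,\ j\in\Z)
\end{equation}
are linearly independent over $\Q$. Indeed, a non-trivial relation would say that
$\sum_{a<d}X^a\chi_a(S)u$ is a Laurent polynomial, with the $\chi_a$ not all zero.
Some non-zero polynomial $G(S)$ annihilates this Laurent polynomial. Since
$G(S)X^a=X^aG(q^aS)$ as operators, we would obtain $d(u)<d$.

We apply Lemma \ref{lem:det} to columns taken from (\ref{eq:columns}). The
parameter $\delta$ below is the proportion of columns that are powers of $X$.

\begin{lemma} \label{lem:two}
Let $d$ be an integer with $1\leq d\leq d(u)$. Suppose that
$\gamma(u)\leq c<\alpha$, $\beta>0$, $\alpha+\beta<\Theta$ and $0\leq\delta<1$. Then
\begin{equation} \label{eq:main}
  \Theta-\alpha-\beta+(2-\Theta)\delta^3\ \leq\
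  \left(\frac1{4\alpha}+\frac1{4\beta}\right)\delta^3
  +\left(\frac{c\alpha}{(\alpha-c)d^2}-\beta\right)(1-\delta)^3 .
\end{equation}
\end{lemma}
\textbf{Proof:}
By continuity we may assume $c>\gamma(u)$, so that $u_n=\OO(q^{cn^2})$. Let $J$ be
large, and put $M=\lfloor\delta dJ/(1-\delta)\rfloor$ and $N=M+dJ$. Then
$M=\delta N+\OO(1)$. In (\ref{eq:columns}) let $i$ run through $M$ consecutive
integers and $j$ through $J$ consecutive integers, both ranges being centred at
$0$ as nearly as possible. Thus
\[   \sum_i i^2=\frac{M^3}{12}+\OO(N^2), \qquad \sum_j j^2=\frac{J^3}{12}+\OO(N^2). \]
Use the enumeration $0,1,-1,2,-2,\ldots$, for which $k=2|n_k|+\OO(1)$. Let
$\Delta$ be the determinant of Lemma \ref{lem:det} and put
$W=\sum_m n_{k_m}^2$. The squares of $L$ distinct integers add up to at least
$(L^3-L)/12$, so $W\geq(N^3-N)/12$.

To estimate the size of $\Delta$ we use
\[   in\leq\alpha n^2+\frac{i^2}{4\alpha}, \qquad
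     c(n+j)^2\leq\alpha n^2+\frac{c\alpha}{\alpha-c}\,j^2 . \]
These give
\begin{equation} \label{eq:size}
  \log_q|\Delta|\leq\alpha W+\frac1{4\alpha}\,\frac{M^3}{12}
   +\frac{c\alpha}{\alpha-c}\,\frac{dJ^3}{12}+\OO\Bigl(\sum_m(k_m+N)\Bigr).
\end{equation}

To estimate its denominator, consider one product in the expansion. By
(\ref{eq:den}), an entry $q^{an}u_{n+j}$ has a denominator dividing
$q^{\OO(|n|+N)}$. An entry $q^{in}$ has a denominator dividing $q^{|in|}$, and
$|in|\leq\beta n^2+i^2/(4\beta)$. The entries of the first kind occupy $N-M$ rows.
So the sum of $n^2$ over the remaining rows is at most $W-(N-M)^3/12+\OO(N)$. We
can therefore choose $e$ with
\begin{equation} \label{eq:denom}
   e\leq\beta W-\beta\,\frac{(N-M)^3}{12}+\frac1{4\beta}\,\frac{M^3}{12}
    +\OO\Bigl(\sum_m(k_m+N)\Bigr).
\end{equation}

Insert (\ref{eq:size}) and (\ref{eq:denom}) in (\ref{eq:lower}), and note that
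$1/6-1/\pi^2=(2-\Theta)/12$. For every $\kappa<3/\pi^2$ we find
\begin{multline*}
  (4\kappa-\alpha-\beta)\,12W+(2-\Theta)M^3 \\
  \leq\left(\frac1{4\alpha}+\frac1{4\beta}\right)M^3
  +\left(\frac{c\alpha}{(\alpha-c)d^2}-\beta\right)(N-M)^3+\OO(N^2).
\end{multline*}
When $4\kappa$ is close to $\Theta$, the coefficient of $W$ is positive and we may
replace $12W$ by $N^3-N$. Divide by $N^3$, let $N\to\infty$, and then let
$4\kappa\to\Theta$.
\ \framebox{}
\bigskip

The case $\delta=0$ already gives
\begin{equation} \label{eq:simple}
     \gamma(u)\left(1+\frac1d\right)^2\geq\Theta, \qquad 1\leq d\leq d(u).
\end{equation}
For otherwise we could choose $c>\gamma(u)$ with $c(1+1/d)^2<\Theta$. Then
(\ref{eq:main}) with $\delta=0$, $\alpha=c(1+1/d)$ and $\beta\to0$ reads
$\Theta\leq c(1+1/d)^2$, a contradiction. In particular $d(u)$ is finite whenever
$\gamma(u)<\Theta$. We now compare these inequalities with (\ref{eq:values}).

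\begin{theorem} \label{thm1}
Let $q\geq2$ be an integer and $u\in\PP(\Z)$. If $\gamma(u)<1$, then $u$ is a
Laurent polynomial. In particular, an integer sequence $(u_n)_{n\in\Z}$ that
satisfies (\ref{eq:cong}) and $u_n=\OO(q^{cn^2})$ for some $c<1$ is constant. The
constant $1$ is best possible.
\end{theorem}
\textbf{Proof:}
The width $d=d(u)$ is finite, and we have to show that it is zero. Suppose that
$d\geq1$. If $a/(2b)<1$, then $2b\geq a+1$, and $2b\geq a+2$ when $a$ is even. So
(\ref{eq:values}) gives
\[  \gamma(u)\leq\frac12 \quad (d\leq2), \qquad \gamma(u)\leq\frac34 \quad (d\leq4),
    \qquad \gamma(u)\leq\frac d{d+1} \quad (\textrm{all } d). \]
The left side of (\ref{eq:simple}) is then at most $9/8$ for $d=2$, at most
$75/64$ for $d=4$, and at most $1+1/d\leq6/5$ for $d\geq5$. These numbers are all
less than $\Theta$, so only $d=1$ and $d=3$ remain.

For $d=1$ use (\ref{eq:main}) with
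\[   c=\frac12, \qquad \alpha=\frac35, \qquad \beta=\frac14, \qquad \delta=\frac23. \]
The left side is $0.598\ldots$ and the right side is $169/324=0.521\ldots$, a
contradiction. For $d=3$ take
\[   c=\frac34, \qquad \alpha=\frac9{10}, \qquad \beta=\frac1{12}, \qquad \delta=\frac14. \]
The left side is $0.244\ldots$ and the right side is $523/2304=0.226\ldots$, again
a contradiction. Hence $d=0$ and $u_n=P(q^n)$ with $P\in\Q[x,x^{-1}]$.

If $P$ is not constant and $p$ is a prime factor of $q$, then the $p$-adic
valuation of $P(q^n)$ tends to $-\infty$ in at least one direction. So an integer
sequence of this form is constant.

Finally, $q^{(n+k)^2}-q^{n^2}=q^{n^2}(q^{k(2n+k)}-1)$ is divisible by $q^k-1$.
Thus $u_n=q^{n^2}$ is an integer sequence in $\PP(\Z)$ with $\gamma(u)=1$, and it
is not a Laurent polynomial.
\ \framebox{}
\bigskip

The value $1$ is isolated: there is no $u\in\PP(\Z)$ with $1<\gamma(u)<15/14$. For
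such a sequence (\ref{eq:values}) would give $\gamma(u)=a/(2b)\geq a/(a-1)$, hence
$d(u)\geq a\geq16$. This contradicts (\ref{eq:simple}), because
$(15/14)(17/16)^2=1.209\ldots<\Theta$.

The constant $\Theta$ is critical for a different property. Every $u\in\PP(\Z)$
with $\gamma(u)<\Theta$ satisfies a recurrence, so there are only countably many of
them. On the other hand, (\ref{eq:hall}) with the enumeration $0,1,-1,\ldots$ gives
uncountably many with $\gamma(u)\leq\Theta$.

\section{Growth in one direction}

We now restrict only $\gamma_+$, and use Lemma \ref{lem:det} with $I=\N$, $n_k=k$
and $M=0$. The first step is the analog of the theorem of Perelli and Zannier.

\begin{lemma} \label{lem:rank}
Suppose that $w_1,\ldots,w_s\in\PP(\N)$ are linearly independent over $\Q[X]$ and
that $\gamma_+(w_j)\leq g$ for all $j$. Then
\begin{equation} \label{eq:rank}
     g+\frac1{2s}\geq\frac3{\pi^2}.
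\end{equation}
\end{lemma}
\textbf{Proof:}
If not, choose $g<c<\kappa<3/\pi^2$ with $2(\kappa-c)>1/s$. Take the $N=sL$ columns
$X^iw_j$, where $0\leq i<L$ and $1\leq j\leq s$. In increasing order their
exponents are $i_m=\lfloor m/s\rfloor$ for $0\leq m<N$. By the rearrangement
inequality, the power of $q$ that the factors $X^i$ contribute to a product in
$\Delta$ has an exponent between $\sum_m(L-1-i_m)k_m$ and $\sum_m i_mk_m$. The upper
value bounds $|\Delta|$ and the lower value bounds $e$:
\[  \log_q|\Delta|\leq\sum_m(ck_m^2+i_mk_m)+\OO(N^2), \qquad
    e\leq-\sum_m(L-1-i_m)k_m+\OO\Bigl(\sum_m(k_m+1)\Bigr). \]
Hence (\ref{eq:lower}) gives
\[   0\leq\sum_{m=0}^{N-1}\left((c-\kappa)k_m^2+\frac{2m-N}s\,k_m\right)+\OO(N^2). \]
Since $2(\kappa-c)>1/s$ and $2m-N<m$, the $m$th term decreases as a function of
$k_m\geq m$. Replacing $k_m$ by $m$ and letting $N\to\infty$ we obtain
$0\leq(c-\kappa)/3+1/(6s)$, contrary to the choice of $c$ and $\kappa$.
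\ \framebox{}
\bigskip

Let $u\in\PP(\Z)$ with $\gamma_+(u)<3/\pi^2$. By Lemma \ref{lem:rank}, the
restrictions to $\N$ of $u,Su,S^2u,\ldots$ are linearly dependent over $\Q[X]$. The
uniqueness property extends the relation to all of $\Z$. Thus $d=d(u)$ is finite.
Although we assumed nothing about the size of $u_n$ for negative $n$,
(\ref{eq:values}) now gives
\begin{equation} \label{eq:left}
     \gamma_-(u)\leq\frac d2 .
\end{equation}
This allows us to use backward shifts of $u$ as columns. They make most entries
smaller, and (\ref{eq:left}) controls the few entries with a negative index.

\begin{theorem} \label{thm2}
Let $q\geq2$ be an integer and $u\in\PP(\Z)$. If $\gamma_+(u)<3/\pi^2$, then $u$ is
a Laurent polynomial, and it is constant if all its terms are integers. The
constant $3/\pi^2$ is best possible: there are uncountably many integer sequences
in $\PP(\Z)$ with $\gamma_+(u)=3/\pi^2$.
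\end{theorem}
\textbf{Proof:}
If $d=d(u)\leq1$, then $\gamma(u)\leq1/2$ by (\ref{eq:left}), and Theorem
\ref{thm1} applies. Suppose that $d\geq2$. Choose
$\gamma_+(u)<c<\kappa<3/\pi^2$ and $c'>d/2$, and put
\[   \rho(t)=\begin{cases} ct^2 & \textrm{if } t\geq0, \\
                           c't^2 & \textrm{if } t\leq0. \end{cases} \]
Then $\rho$ is convex and $u_n=\OO(q^{\rho(n)})$ on $\Z$. Take the $N=dJ$ columns
\[    X^aS^{-j}u, \qquad 0\leq a<d, \quad 0\leq j<J. \]
They are among the independent sequences (\ref{eq:columns}), and by uniqueness
their restrictions to $\N$ are still independent. In decreasing order their shifts
are
\[   j_m=J-1-\lfloor m/d\rfloor=\frac{N-m}d+\OO(1), \qquad 0\leq m<N. \]
An entry $q^{ak}u_{k-j}$ has size at most $q^{\rho(k-j)+\OO(k+1)}$ and a
denominator dividing $q^{\OO(k+N)}$. For $k<k'$ and $j>j'$, convexity gives
\[   \rho(k-j')+\rho(k'-j)\leq\rho(k-j)+\rho(k'-j'). \]
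So our bound for a product in $\Delta$ is largest when $k_m$ is paired with $j_m$,
and (\ref{eq:lower}) gives
\[    0\leq\sum_{m=0}^{N-1}\bigl(\rho(k_m-j_m)-\kappa k_m^2\bigr)+\OO(N^2). \]
For $k,j\geq0$ we have $\rho'(k-j)\leq2ck\leq2\kappa k$. We may therefore replace
$k_m$ by $m$. Letting $N\to\infty$ we get
\[   \frac\kappa3\leq\int_0^1\rho\left(t-\frac{1-t}d\right)dt
     =\frac d{d+1}\left(\frac c3+\frac{c'}{3d^3}\right). \]
That is, $\kappa(d+1)\leq cd+c'/d^2$, and since $c<\kappa$ it follows that
$\kappa<c'/d^2$. Now let $\kappa\to3/\pi^2$ and $c'\to d/2$. We obtain
$3/\pi^2\leq1/(2d)\leq1/4$, which is false. This proves the first assertion.

For the second, take an admissible enumeration of $\Z$ with $n_0=0$ in which the
negative integers occupy the positions $k=2,4,8,\ldots$ A positive integer $n$ then
has position $n+\OO(\log n)$. By (\ref{eq:hall}) and Lemma \ref{lem:D} there are
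uncountably many integer sequences in $\PP(\Z)$ with $\gamma_+(u)\leq3/\pi^2$.
Equality holds for all the non-constant ones, by the first assertion.
\ \framebox{}
\bigskip

This is the exact counterpart on $q^{\Z}$ of the statement conjectured by Ruzsa:
the construction (\ref{eq:hall}) by the Chinese remainder theorem cannot be
improved.

\section{Extensions}

Much of the argument applies to sequences that are defined only for $n\geq0$. Let
$u\in\PP(\N)$ with $g=\gamma_+(u)<3/\pi^2$. By Lemma \ref{lem:rank} there is a
largest $r\geq0$ for which the $r+1$ sequences
\[    1,\ u,\ Su,\ \ldots,\ S^{r-1}u \]
are linearly independent over $\Q[X]$, and
\begin{equation} \label{eq:order}
     2g+\frac1{r+1}\geq\frac6{\pi^2}=0.6079\ldots
\end{equation}
By the maximality of $r$, the sequence $u$ satisfies a recurrence (\ref{eq:rec})
with this value of $r$.

\begin{theorem} \label{thm3}
Let $q\geq2$ be an integer and $u\in\PP(\N)$.
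\begin{enumerate}
 \item If $\gamma_+(u)<3/\pi^2$, then $u$ satisfies a recurrence (\ref{eq:rec})
 and $\gamma_+(u)$ is rational. The constant $3/\pi^2$ is best possible.
 \item If $\gamma_+(u)<1/4$, then $u$ is a Laurent polynomial.
\end{enumerate}
\end{theorem}
\textbf{Proof:}
We have just found the recurrence, and $g$ is rational by Lemma \ref{lem:slope}.
By (\ref{eq:hall}) there are uncountably many sequences with
$\gamma_+(u)\leq3/\pi^2$, and only countably many of them satisfy a recurrence.
This proves the first part.

Suppose that $0<g<1/4$. Lemma \ref{lem:slope} gives $2g=a/b<1/2$ with
$1\leq b\leq r$, so that $2g\leq(b-1)/(2b)\leq(r-1)/(2r)$. Then
\[   2g+\frac1{r+1}\leq\frac12+\frac{r-1}{2r(r+1)}\leq\frac7{12}=0.583\ldots, \]
contrary to (\ref{eq:order}). So $g<1/4$ implies $g=0$.

Let $g=0$, and suppose that $u,Su,\ldots,S^{N-1}u$ are linearly independent over
$\Q$ for every $N$. For each $\epsilon>0$ we have
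$u_{k+j}=\OO(q^{\epsilon(k^2+N^2)})$ when $0\leq j<N$. Lemma \ref{lem:det} gives
\[    (\kappa-\epsilon)\sum_m k_m^2\leq\epsilon N^3+\OO(N^2). \]
Since $k_m\geq m$, this fails for $\kappa=1/4$, small $\epsilon$ and large $N$.
Hence $u$ satisfies a recurrence with constant coefficients, and Lemma
\ref{lem:const} completes the proof.
\ \framebox{}
\bigskip

The critical constant for the polynomial conclusion on $\{1,q,q^2,\ldots\}$
therefore lies in $[1/4,3/\pi^2]$. We have not been able to determine it. The
backward shifts in the proof of Theorem \ref{thm2} need terms of negative index,
and an element of $\PP(\N)$ is not assumed to have any. By Theorems \ref{thm2} and
\ref{thm3}, an exception below $3/\pi^2$ would have to satisfy a recurrence
(\ref{eq:rec}) and have no extension to an element of $\PP(\Z)$.

\end{document}
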